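\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Out}{\mathrm{Out}}
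\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Sus}{\Sigma^\infty_+}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\trl}{\lhd}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Frobenius coalgebras in the Burnside category\\ and saturated fusion systems\footnote{{\bf MR Subject Classification:} 19A22, 20D20, 55R35.
{\bf Keywords:} Double Burnside ring, Frobenius coalgebra, Sylow theorem, fusion system, classifying spectrum.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
We prove that every Frobenius coalgebra in the $p$-local Burnside category has a Sylow subgroup and a saturated fusion system. It follows that the category of saturated fusion systems is equivalent to the category of reduced Frobenius coalgebras.
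\end{abstract}


\section{Introduction}\label{sec intro}

This paper characterizes saturated fusion systems inside the category of left-free bisets, by axioms which mention no Sylow subgroup. Let $\calO$ be a complete discrete valuation ring of characteristic $0$, with maximal ideal $\pp$ and algebraically closed residue field $k$ of characteristic $p$. The {\em Burnside category} $\calB$ is built from the finite $p$-groups, with the left-free double Burnside group $\calO B^{\trl}(P,Q)$ as the morphisms from $Q$ to $P$, by adjoining finite direct sums and images of idempotents. The direct product of groups makes it symmetric monoidal, with the trivial group $\one$ as unit. Over $\ZZ_p$, the Segal conjecture identifies it with the homotopy category of finite wedges of stable summands of classifying spaces.

Boltje and K\"ulshammer \cite{BK} determined the central idempotents of the bifree and left-free double Burnside rings. These do not detect fusion, since the double Burnside ring of every fusion system is connected, cf.~\cite[Theorem~4.3]{BK}. Non-central idempotents do detect it. A saturated fusion system $\calF$ on a $p$-group $S$ is determined by its characteristic idempotent $\omega_\calF$, cf.~\cite{BLO} and \cite{Ra1}. Ragnarsson and Stancu \cite{RS} showed that, for a given $S$, the $\omega_\calF$ are precisely the bifree idempotents of augmentation $1$ which satisfy Frobenius reciprocity. On the other hand, the image $X_\calF\in\calB$ of $\omega_\calF$ does not determine $\calF$, cf.~\cite[Example~5.2]{MP}. In \cite{RS}, as in Miller's retractive transfers \cite{Ra2}, the group $S$ and its map to $X_\calF$ are part of the data. We show that their existence is a theorem.

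\smallskip
By a {\em coalgebra} we mean an object $X$ of $\calB$ with a coassociative and cocommutative morphism $\delta\colon X\to X\otimes X$ and a counit $\eps\colon X\to\one$, such that $\eps$ maps $\Hom(\one,X)$ bijectively onto $\calO$. Let $\eta\colon\one\to X$ satisfy $\eps\eta=1$. A morphism $\beta\colon X\otimes X\to\one$ is an {\em invariant form} if
\begin{equation}\label{eqn frob}
  (\beta\otimes\id)(\id\otimes\delta)=(\id\otimes\beta)(\delta\otimes\id)\,.
\end{equation}
Its {\em transfer} is $t:=\beta(\id\otimes\eta)\colon X\to\one$, and we set $|X|:=t\eta\in\calO$. We call $X$ a {\em Frobenius coalgebra} if it has an invariant form with $t\notin\pp\,\Hom(X,\one)$. For example, a $p$-group $P$ is one: $\delta$ is the diagonal, $\beta$ is the regular biset, $t$ is the regular $P$-set, and $|X|$ is the order of $P$.

For every $p$-group $Q$, the quotient $\Xbar(Q)$ of $\Hom(Q,X)$ by the elements induced from proper subgroups is an ordinary coalgebra over $\calO$. Let $\Pt_X(Q)$ be the set of grouplike elements of $k\otimes\Xbar(Q)$. We will see that $\Pt_X$ is a contravariant functor on $p$-groups. For a fusion system $\calF$ on $S$, let $\Rep(Q,\calF)$ be the set of homomorphisms $Q\to S$ modulo $\calF$-isomorphisms of their images.

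\begin{theorem}\label{thm sylow intro}
Let $X$ be a Frobenius coalgebra. Then there exists a saturated fusion system $\calF$ on a finite $p$-group $S$, unique up to isomorphism, such that $\Pt_X\cong\Rep(-,\calF)$. Moreover, $|X|/|S|$ is a unit of $\calO$.
\end{theorem}

Theorem~\ref{thm sylow intro} is contained in Theorems~\ref{thm sylow} and \ref{thm saturated}. Call $X$ {\em reduced} if the dual algebra of $k\otimes\Xbar(Q)$ is reduced for every $Q$. A morphism from $\calF$ to a fusion system $\calF'$ will mean the class in $\Rep(S,\calF')$ of a fusion-preserving homomorphism.

\begin{theorem}\label{thm equivalence intro}
{\rm (a)} The assignment $\calF\mapsto X_\calF$ is an equivalence from the category of saturated fusion systems to the category of reduced Frobenius coalgebras and coalgebra morphisms.

\smallskip
{\rm (b)} Let $X$ be any Frobenius coalgebra, with fusion system $\calF$. There is a coalgebra morphism $X\to X_\calF$ which is split surjective in $\calB$ and universal among morphisms to reduced Frobenius coalgebras. It is an isomorphism if $\Aut_\calF(Q)$ is a $p$-group for every subgroup $Q$ which is not $\calF$-centric.
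\end{theorem}

Theorem~\ref{thm equivalence intro} follows from Theorem~\ref{thm equivalence} and Proposition~\ref{prop rigid}. Non-reduced Frobenius coalgebras exist, see Example~\ref{ex nonreduced}, and we do not classify them. They do not occur in topology. Write $\Sus Y$ for the $p$-completed suspension spectrum of a space $Y$ with a disjoint base point.

\begin{theorem}\label{thm spaces intro}
{\rm (a)} Let $Y$ be a connected space such that $\Sus Y$ is a retract of a finite wedge of spectra $\Sus BP$, with $P$ a finite $p$-group. Then $\Sus Y$ is isomorphic, as a coalgebra in the homotopy category, to the classifying spectrum of a saturated fusion system if and only if it has an invariant form whose transfer is not divisible by $p$.

\smallskip
{\rm (b)} For finite groups $G$ and $H$ one has $BG^\wedge_p\simeq BH^\wedge_p$ if and only if some equivalence $\Sus BG\simeq\Sus BH$ commutes up to homotopy with the diagonals.
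\end{theorem}

Part (a) makes no assertion about the unstable homotopy type of $Y$.

The idea of viewing a finite group as a Frobenius object comes from Strickland's work in the $K(n)$-local category \cite{St}. The last step in our proof of saturation is modelled on the argument of Puig and of Ragnarsson--Stancu for characteristic bisets, cf.~\cite{RS}. The main difficulty lies before that step. There need not be any coalgebra morphism $S\to X$ representing the Sylow subgroup, so that subgroups, restrictions and kernels have to be constructed from congruences. The key to this is Lemma~\ref{lem pure}.

\medskip
Section~\ref{sec notation} fixes the notation and collects the properties of marks. Section~\ref{sec points} constructs the functor $\Pt_X$ for an arbitrary coalgebra. Theorems~\ref{thm sylow intro}, \ref{thm equivalence intro} and \ref{thm spaces intro} are proved in Sections~\ref{sec sylow}, \ref{sec fusion} and \ref{sec spaces}, respectively. The proof of Lemma~\ref{lem pure} is postponed to Section~\ref{sec proof}. Section~\ref{sec ex} shows by examples that neither the condition on the transfer nor reducedness can be omitted.


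\section{Notation}\label{sec notation}

From now on the residue field $k$ of $\calO$ may be any field of characteristic $p$. The sign $\equiv$ means congruence modulo $\pp$, and the letters $L,M,N,P,Q,R,S,T$ stand for finite $p$-groups.

\begin{nothing}\label{noth groups} {\bf Groups and fusion systems.}\quad
We write $c_u$ for the map $v\mapsto uvu^{-1}$, $\Rep(Q,G)$ for the set of $G$-conjugacy classes $[\phi]$ of homomorphisms $\phi\colon Q\to G$, and $\Tr_R^N$ for the relative trace on an $\calO N$-module.

Let $\calF$ be a fusion system on $S$. A subgroup $Q$ is {\em fully automized} if $\Aut_S(Q)$ has index prime to $p$ in $\Aut_\calF(Q)$. It is {\em receptive} if every $\calF$-isomorphism $\phi\colon R\to Q$ extends in $\calF$ to $N_\phi:=\{u\in N_S(R)\mid \phi c_u\phi^{-1}\in\Aut_S(Q)\}$. The system $\calF$ is {\em saturated} if every subgroup is $\calF$-isomorphic to one with both properties, cf.~\cite[Definition~I.2.2]{AKO}.

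A natural transformation $\Rep(-,\calF)\to\Rep(-,\calF')$ is determined by the image of the class of $\id_S$. The class of $\gamma\colon S\to S'$ occurs as this image if and only if $\gamma\phi$ and $\gamma|_Q$ agree in $\Rep(Q,\calF')$ for all $\phi\in\Hom_\calF(Q,S)$, that is, if and only if $\gamma$ preserves fusion. Thus the morphisms $\calF\to\calF'$ are exactly these natural transformations. In particular, $\Rep(-,\calF)$ determines $\calF$ up to isomorphism.
\end{nothing}

\begin{nothing} {\bf The Burnside category and its marks.}\quad
For bisets we refer to \cite{Bo}. A homomorphism $\phi\colon Q\to P$ defines the morphism in $\calB$ given by the $(P,Q)$-biset $P$; it depends only on $[\phi]$. For $T\le Q$, the $(T,Q)$-biset $Q$ defines $\tr\colon Q\to T$. The composites $\psi\circ\tr$ form a basis of $\Hom(Q,P)$ when $(T,\psi\colon T\to P)$ runs over representatives of the conjugacy classes of such pairs.

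For $X\in\calB$ set $X(Q):=\Hom(Q,X)$. By Yoneda's lemma, morphisms $X\to Y$ are the same as families of linear maps $X(Q)\to Y(Q)$ which commute with the maps $\phi^*f:=f\circ\phi$ and $\ind_T^Q g:=g\circ\tr$. Set
\begin{equation*}
  \Xbar(Q):=X(Q)\Big/\sum_{T<Q}\ind_T^Q X(T)\,.
\end{equation*}
For $f\in X(Q)$ and $\phi\colon R\to Q$, the {\em mark} $f_\phi\in\Xbar(R)$ is the class of $\phi^*f$. If $\phi$ is an inclusion we write $f_R$. The Mackey formula gives
\begin{equation}\label{eqn mackey}
  (\ind_T^Q g)_\phi=\sum_{uT\in (Q/T)^{\phi(R)}} g_{c_u^{-1}\phi}\,.
\end{equation}
Hence a surjection $\alpha\colon R'\to R$ induces an {\em inflation} map $\alpha^*\colon\Xbar(R)\to\Xbar(R')$, and $f_{\phi\alpha}=\alpha^*f_\phi$. In particular $N_Q(R)$ acts on $\Xbar(R)$, through $\Out(R)$, and fixes $f_R$.

For $X=P$ one has $\Xbar(Q)=\calO\Rep(Q,P)$. For $X=\one$, the module $X(Q)$ is the Burnside ring $\calO B(Q)$ with its usual marks. This ring is local, and all marks of one element are congruent modulo $\pp$.

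For $f\in X(Q)$ and $g\in Y(Q)$, let $f\cdot g\in(X\otimes Y)(Q)$ be the restriction of $f\otimes g$ to the diagonal of $Q\times Q$. This product commutes with every $\phi^*$, and $f\cdot\ind_T^Q h=\ind_T^Q(f|_T\cdot h)$.
\end{nothing}

The next lemma extends familiar properties of ghost rings, cf.~\cite{BD}, to all objects of $\calB$.

\begin{lemma}\label{lem marks}
Let $X,Y\in\calB$.

\smallskip
{\rm (a)} The $\calO$-module $\Xbar(Q)$ is free of finite rank, and the product induces an isomorphism $\Xbar(Q)\otimes\overline{Y}(Q)\cong\overline{X\otimes Y}(Q)$.

\smallskip
{\rm (b)} Inflation maps are injective, and $\Xbar(Q/M)\cap\Xbar(Q/N)=\Xbar(Q/MN)$ for $M,N\trianglelefteq Q$. The same holds for $k\otimes\Xbar$.

\smallskip
{\rm (c)} Let $\calC$ be a set of subgroups of $Q$ which is closed under conjugation and overgroups. If $f\in X(Q)$ satisfies $f_T=0$ for all $T\in\calC$, then $f$ is a sum of elements induced from subgroups outside $\calC$. In particular, $f$ is determined by its marks. If $R\le Q$ and $f_T=0$ for all $T>R$, then $f_R\in\Tr_R^{N_Q(R)}\Xbar(R)$.

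\smallskip
{\rm (d)} A morphism $X\to Y$ is determined by the maps $\Xbar(Q)\to\overline{Y}(Q)$. It is split surjective if they are all surjective, and an isomorphism if they are all bijective.
\end{lemma}

\begin{proof}
Assertions (a)--(c) pass to direct sums and direct summands, so we may assume that $X$ and $Y$ are groups. Then (a) and (b) can be read off from the bases $\Rep(Q,P)$. For (c), expand $f$ in the basis elements $\psi\circ\tr$, and suppose that $T$ has maximal order among the members of $\calC$ that occur. By (\ref{eqn mackey}), $f_T$ is a non-trivial linear combination of traces $\Tr_T^{N_Q(T)}[\psi]$ belonging to distinct orbits. So $f_T\neq0$, a contradiction. The last assertion of (c) follows from (\ref{eqn mackey}), if $\calC$ is taken to consist of the subgroups which properly contain a conjugate of $R$.

The first assertion of (d) follows from (c). If all maps $\Xbar(Q)\to\overline{Y}(Q)$ are surjective, then so are all maps $X(Q)\to Y(Q)$, by induction on $|Q|$. Hence $\Hom(Y,X)\to\Hom(Y,Y)$ is surjective. In the bijective case the complementary summand is zero, by (c).
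\end{proof}


\section{Points of a coalgebra in $\calB$}\label{sec points}

Throughout this section $X$ is a coalgebra. No invariant form is needed here.

\begin{remark}\label{rem components}
By Lemma~\ref{lem marks}(a), $\Xbar(Q)$ is a cocommutative coalgebra over $\calO$, and inflation maps are coalgebra maps. Its dual $A(Q)$ is a commutative algebra, which acts faithfully on $\Xbar(Q)$ by $a\cdot y:=(a\otimes\id)\delta y$. Since $\calO$ is complete, $A(Q)$ is a product of local rings. We call $X$ {\em split} if all their residue fields equal $k$, for all $Q$. This is automatic when $k$ is algebraically closed, and {\em all coalgebras are assumed to be split from now on}.

We call the elements of $\Pt_X(Q)$ {\em points}. They are the algebra homomorphisms $A(Q)\to k$, written $a\mapsto a(x)$, and they correspond to the primitive idempotents $e_x$ of $A(Q)$. We obtain a decomposition into subcoalgebras,
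\begin{equation*}
  \Xbar(Q)=\bigoplus_{x\in\Pt_X(Q)}\Xbar(Q)_x\,,\qquad \Xbar(Q)_x:=e_x\cdot\Xbar(Q)\,.
\end{equation*}
A coalgebra map sends the component of a point into the component of its image. The coalgebra $X$ is reduced if and only if all components have rank $1$. The inflation of $\eta\in\Xbar(1)$ to any group is again denoted by $\eta$, and its reduction is the {\em trivial point}.
\end{remark}

There is no natural restriction map $\Xbar(Q)\to\Xbar(R)$ for $R<Q$. Nevertheless, points can be restricted, by a version of the Brauer homomorphism.

\begin{lemma}\label{lem brauer}
Let $R\trianglelefteq Q$ and $x\in\Pt_X(Q)$. There is a unique point $x|_R\in\Pt_X(R)$ such that
\begin{equation}\label{eqn res}
  a(f_R)\equiv a(x|_R)\qquad\text{for all $a\in A(R)^Q$ and all $f\in X(Q)$ with $f_Q\equiv x$.}
\end{equation}
It is fixed by $Q$. Moreover, for every $Q$-fixed $y\in\Pt_X(R)$ and every $f\in X(Q)$ one has
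\begin{equation}\label{eqn res idem}
  e_y(f_R)\equiv\sum_{x'\in\Pt_X(Q),\ x'|_R=y} e_{x'}(f_Q)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in A(R)^Q$ and $T<Q$. By (\ref{eqn mackey}), $(\ind_T^Qg)_R$ is $0$ or $\Tr_T^Q(g_R)$, so $a$ maps it into $\pp$. Hence there is a unique $\rho(a)\in k\otimes A(Q)$ with $\rho(a)(f_Q)\equiv a(f_R)$ for all $f\in X(Q)$. The same construction applies to $X\otimes X$, and evaluating on products $f\cdot g$ shows that $\rho(a\otimes a')=\rho(a)\otimes\rho(a')$. Evaluating this on $\delta f$ gives $\rho(aa')=\rho(a)\rho(a')$. Also $\rho(1)=1$, because the marks of $\eps f\in\calO B(Q)$ are congruent. So $a\mapsto\rho(a)(x)$ is an algebra homomorphism $A(R)^Q\to k$.

This homomorphism maps exactly one $Q$-orbit sum of idempotents $e_y$ to $1$. Since $f_R$ is $Q$-fixed, $\rho$ annihilates the sums over orbits of length greater than $1$. So the orbit is a single point $y$. If $a\in A(R)^Q$ and $\lambda\in\calO$ lifts $a(y)$, then a power of $(a-\lambda)e_y$ lies in $\pp A(R)\cap A(R)^Q=\pp A(R)^Q$. Hence $\rho(a)(x)=a(y)$, and $x|_R:=y$ satisfies (\ref{eqn res}). Taking $a=e_y$ proves uniqueness. Finally, for any $Q$-fixed $y$, the idempotent $\rho(e_y)$ has the value $1$ precisely at the points $x'$ with $x'|_R=y$. This is (\ref{eqn res idem}).
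\end{proof}

\begin{proposition}\label{prop functor}
Inflation and the maps $x\mapsto x|_R$ extend to a contravariant functor $\Pt_X$ on the category of $p$-groups and conjugacy classes of homomorphisms. It is natural in $X$.
\end{proposition}

\begin{proof}
By the characterization (\ref{eqn res}), restriction to normal subgroups commutes with coalgebra morphisms. For the same reason $(\alpha^*x)|_R=\alpha^*(x|_{\alpha(R)})$ for every surjection $\alpha\colon Q\to Q'$ and every $R\trianglelefteq Q$.

Let $R\le M$ be normal subgroups of $Q$, let $f_Q\equiv x$, and set $y:=x|_R$. The idempotent $e:=\sum_{z|_R=y}e_z$ of $A(M)$ is $Q$-fixed. By (\ref{eqn res}) and (\ref{eqn res idem}) we have $1\equiv e_y(f_R)\equiv e(f_M)\equiv e(x|_M)$. Thus $(x|_M)|_R=x|_R$.

For an arbitrary $R\le Q$, define $x|_R$ along a chain from $Q$ to $R$ with steps of index $p$. If two chains begin with the maximal subgroups $M$ and $M'$, then $x|_M$ and $x|_{M'}$ have the same restriction to $M\cap M'$, by the previous paragraph. By induction on $|Q|$, the definition is independent of the chain. These restrictions are transitive and compatible with inflations. So $\phi^*x:=\alpha^*(x|_{\phi(R)})$, where $\alpha\colon R\to\phi(R)$ is induced by $\phi\colon R\to Q$, defines a functor. Inner automorphisms act trivially already on $\Xbar(Q)$.
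\end{proof}

If all marks of $f\in X(Q)$ are grouplike and $x$ is the reduction of $f_Q$, then (\ref{eqn res}) shows that $\phi^*x$ is the reduction of $f_\phi$. In particular $\Pt_P=\Rep(-,P)$. In general such an $f$ need not exist, and we use the following substitute. For $x\in\Pt_X(Q)$, call $f\in X(Q)$ {\em $x$-pure} if $f_R\in\Xbar(R)_{x|_R}$ for all $R\le Q$. Then $f_\phi\in\Xbar(R)_{\phi^*x}$ for every homomorphism $\phi\colon R\to Q$.

\begin{lemma}\label{lem pure}
For every $x\in\Pt_X(Q)$ and every $y\in\Xbar(Q)_x$ there exists an $x$-pure element $f\in X(Q)$ with $f_Q=y$.
\end{lemma}

This is proved in Section~\ref{sec proof}. By a {\em lift} of $x$ we mean an $x$-pure element $f$ with $f_Q\equiv x$ and $\eps f=1$.

\begin{corollary}\label{cor lifts}
Every point has a lift, and $X(Q)$ is spanned by the elements $\ind_T^Qg$ with $T\le Q$ and $g$ pure.
\end{corollary}

\begin{proof}
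If $f$ is $x$-pure with $f_Q\equiv x$, then $\eps f$ is a unit of $\calO B(Q)$, and $(\eps f)^{-1}\cdot f$ is a lift. The second assertion follows from Lemma~\ref{lem pure} by induction on $|Q|$.
\end{proof}


\section{The Sylow subgroup of a Frobenius coalgebra}\label{sec sylow}

Throughout this section $X$ is a Frobenius coalgebra, and $\beta$ is an invariant form with transfer $t\not\equiv0$.

\begin{remark}\label{rem form}
(a) The morphism $\beta$ induces bilinear forms $\langle-,-\rangle$ on the modules $\Xbar(L)$, and inflation preserves them. Let $\tau$ be the common value of the two sides of (\ref{eqn frob}). Writing $\delta y=\sum y'\otimes y''$, we have
\begin{equation}\label{eqn tau}
  \tau(y\otimes z)=\sum\langle y,z'\rangle\, z''=\sum y'\,\langle y'',z\rangle\,.
\end{equation}
Applying $a\in A(L)$ gives $a(\tau(y\otimes z))=\langle y,a\cdot z\rangle=\langle a\cdot y,z\rangle$. In particular, distinct components of $\Xbar(L)$ are orthogonal.

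\smallskip
(b) For $f\in X(P)$ and $g\in X(Q)$ set $\Omega(f,g):=\beta(f\otimes g)\in\calO B(P\times Q)$. If $L\le P\times Q$ has the projections $p_1\colon L\to P$ and $p_2\colon L\to Q$, then
\begin{equation}\label{eqn Omega}
  \Omega(f,g)_L=\langle f_{p_1},g_{p_2}\rangle\,.
\end{equation}

(c) Since $X$ is a retract of a sum of groups, there exist $P$ and $f\in X(P)$ such that $tf\not\equiv0$ in $\calO B(P)$. By Corollary~\ref{cor lifts}, we can choose $f$ to be pure.
\end{remark}

\begin{lemma}\label{lem trivial point}
One has $|X|\neq0$. For every $N$, the component of the trivial point in $\Xbar(N)$ is $\calO\eta$, and its idempotent is $t/|X|$. For $f\in X(P)$ and $g\in X(N)$, the $N$-fixed points of $\Omega(f,g)$ are given by
\begin{equation}\label{eqn fixed}
  \Omega(f,g)^{1\times N}=\frac{t(g_N)}{|X|}\; tf\ \in\calO B(P)\,.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eqn tau}) we have $t\cdot z=\tau(z\otimes\eta)=t(z)\eta$ for all $z$. Let $y\in\Xbar(R)$ and $z\in\Xbar(N)$, both inflated to $R\times N$. By (\ref{eqn tau}) and Lemma~\ref{lem marks}(b), the element $\tau(y\otimes z)$ lies in $\Xbar(R)\cap\Xbar(N)=\calO\eta$. Applying $\eps$ shows that it equals $\langle y,z\rangle\eta$. Applying $t$ now yields
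\begin{equation*}
  |X|\,\langle y,z\rangle=\langle y,t\cdot z\rangle=t(y)\,t(z)\,.
\end{equation*}
Since $t\neq0$, this shows that $|X|\neq0$. With (\ref{eqn Omega}) it also shows that both sides of (\ref{eqn fixed}) have the same mark at every $R\le P$.

Now choose $f$ with $tf\not\equiv0$. Then (\ref{eqn fixed}) forces $t(g_N)/|X|\in\calO$ for all $g$. So $t/|X|$ belongs to $A(N)$, and it acts on $\Xbar(N)$ as a projection onto $\calO\eta$.
\end{proof}

\begin{lemma}\label{lem count}
Let $f\in X(P)$ be $x$-pure with $tf\not\equiv0$. Let $y\in\Pt_X(Q)$, and let $N\trianglelefteq Q$ be such that $y|_N$ is trivial. Then there exists $L\le P\times Q$ with $1\times N\le L$, $p_2(L)=Q$ and $p_1^*x=p_2^*y$.
\end{lemma}

\begin{proof}
Let $g$ be a lift of $y$. By Lemma~\ref{lem trivial point} we have $g_N=\eta$. The element $\Omega(f,g)^{1\times N}$ of $\calO B(P\times Q)$ is the sum of those terms $\lambda_L[P\times Q/L]$ of $\Omega(f,g)$ for which $1\times N\le L$. By (\ref{eqn fixed}), its restriction to $P$ is $tf\not\equiv0$. The restriction of $[P\times Q/L]$ to $P$ is $[Q:p_2(L)]$ times a transitive $P$-set. Hence $\lambda_L\neq0$ for some $L$ with $1\times N\le L$ and $p_2(L)=Q$. For such an $L$ of maximal order, $\Omega(f,g)_L\neq0$. By (\ref{eqn Omega}) and orthogonality, $f_{p_1}$ and $g_{p_2}$ lie in the same component.
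\end{proof}

We call a point {\em faithful} if its restriction to every non-trivial subgroup is non-trivial. If $z$ is faithful and $\phi$ is a homomorphism, then $\phi^*z$ is trivial precisely on the subgroups of $\ker(\phi)$, because inflation is injective on points.

\begin{proposition}\label{prop kernel}
Every point $y\in\Pt_X(Q)$ is the inflation of a faithful point.
\end{proposition}

\begin{proof}
We use induction on $|Q|$, and may assume that $y$ is trivial on a subgroup $R\neq1$. We first find $1\neq N\trianglelefteq Q$ on which $y$ is trivial. If $R=Q$, take $N=Q$. Otherwise $R$ lies in a maximal subgroup $M$ of $Q$. By induction, $M$ has a largest subgroup $N$ on which $y$ is trivial. This subgroup contains $R$ and is normal in $Q$.

Choose $f$ as in Remark~\ref{rem form}(c), and $L$ as in Lemma~\ref{lem count}. The point $p_2^*y=p_1^*x$ is inflated from $L/\ker(p_2)$ and from $L/\ker(p_1)$. By Lemma~\ref{lem marks}(b) it is inflated from $L/\ker(p_1)\ker(p_2)$. Since $1\times N\le\ker(p_1)$ and $p_2^*$ is injective, $y$ is inflated from $Q/N$. The induction hypothesis for $Q/N$ completes the proof.
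\end{proof}

\begin{theorem}\label{thm sylow}
There exist a $p$-group $S$ and a faithful point $s\in\Pt_X(S)$ such that $|X|/|S|\in\calO^\times$. Every point $y\in\Pt_X(Q)$ equals $\phi^*s$ for some homomorphism $\phi\colon Q\to S$.
\end{theorem}

\begin{proof}
Let $h\in X(P)$ be $x$-pure with $th\not\equiv0$. Write $x=\alpha^*s$, with $\alpha\colon P\to S$ surjective and $s$ faithful, and let $f$ be a lift of $s$. By Lemma~\ref{lem trivial point}, the mark $t(h_R)$ is $|X|\eps(h_R)$ if $R\le\ker(\alpha)$, and $0$ otherwise. Likewise, $t(f_R)$ is $|X|$ if $R=1$, and $0$ otherwise. Comparing marks we find
\begin{equation*}
  tf=\frac{|X|}{|S|}\,[S/1]\qquad\text{and}\qquad th=\eps h\cdot\alpha^*(tf)\,.
\end{equation*}
The first equation shows that $|X|/|S|\in\calO$. The second shows that $tf\not\equiv0$, so that $|X|/|S|$ is a unit.

Now apply Lemma~\ref{lem count} to $f$, $y$ and $N=1$. The point $p_1^*s=p_2^*y$ is trivial on $\ker(p_2)$. As $s$ is faithful, $\ker(p_2)\le\ker(p_1)$, whence $\ker(p_2)=1$. So $\phi:=p_1p_2^{-1}$ satisfies $\phi^*s=y$.
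\end{proof}

\begin{lemma}\label{lem left-free}
Let $x\in\Pt_X(P)$ be faithful, let $f$ be $x$-pure, and let $g\in X(Q)$. Then $\Omega(f,g)$, viewed as a virtual $(P,Q)$-biset, is left-free. As an element of $\Hom(Q,P)$, its mark at $R\le Q$ is
\begin{equation*}
  \sum_{[\phi]\in\Rep(R,P)}\frac{\langle f_\phi,g_R\rangle}{|C_P(\phi(R))|}\,[\phi]\,.
\end{equation*}
In particular these coefficients lie in $\calO$. Their sum is congruent to $\eps(f_1)\eps(g_1)|X|/|P|$.
\end{lemma}

\begin{proof}
If $L\le P\times Q$ has $\ker(p_2)\neq1$, then $p_1^*x$ is non-trivial on $\ker(p_2)$. So it differs from every point $p_2^*y$, and $\Omega(f,g)_L=0$. By Lemma~\ref{lem marks}(c), $\Omega(f,g)$ is left-free.

If $[\phi]$ has the coefficient $n$ in the mark of a left-free biset $U$ at $R$, then the graph of $\phi$ has $n|C_P(\phi(R))|$ fixed points on $U$. Together with (\ref{eqn Omega}) this gives the formula. The sum of the coefficients is the mark of $P\backslash U$ at $R$, which is congruent to its mark at $1$.
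\end{proof}

Fix $S$ and $s$ as in Theorem~\ref{thm sylow}. For $Q,R\le S$ define
\begin{equation*}
  \Hom_\calF(Q,R):=\{\phi\colon Q\to R\mid \phi^*(s|_R)=s|_Q\}\,.
\end{equation*}

\begin{theorem}\label{thm saturated}
The category $\calF$ is a saturated fusion system on $S$, and $\phi\mapsto\phi^*s$ induces an isomorphism $\Rep(-,\calF)\cong\Pt_X$.
\end{theorem}

\begin{proof}
The point $\phi^*s$ determines $\ker(\phi)$. So the morphisms of $\calF$ are injective, and Proposition~\ref{prop functor} shows that $\calF$ is a fusion system. If $\phi^*s=\psi^*s$, then $\psi=\chi\phi$ for an isomorphism $\chi$ of the images, and $\chi$ lies in $\calF$ because inflation is injective. Together with Theorem~\ref{thm sylow} this proves the second assertion.

Let $f$ be a lift of $s$. By Lemma~\ref{lem left-free}, every homomorphism $\phi\colon Q\to S$ gives rise to elements
\begin{equation}\label{eqn b}
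  b_\phi:=\frac{\langle f_\phi,-\rangle}{|C_S(\phi(Q))|}\in e_{\phi^*s}A(Q)
  \qquad\text{and}\qquad m(\phi):=b_\phi(\phi^*s)\in k\,.
\end{equation}
They depend only on $[\phi]$, and $m(\phi\gamma)=m(\phi)$ for every isomorphism $\gamma$. Thus, for injective $\phi$, the value $m(\phi)$ depends only on the image, and we denote it also by $m(\phi(Q))$. Applying Lemma~\ref{lem left-free} to a lift $g$ of a point $x\in\Pt_X(Q)$ gives
\begin{equation}\label{eqn mass}
  \sum_{[\phi]\in\Rep(Q,S),\ \phi^*s=x}m(\phi)\equiv\frac{|X|}{|S|}\not\equiv0\,.
\end{equation}

Let $Q\le S$ and take $x=s|_Q$. The group $\Aut_\calF(Q)$ permutes the classes $[\phi]$ in (\ref{eqn mass}) and preserves $m$. So some orbit has length prime to $p$ and $m\neq0$. The stabilizer of $[\phi]$ is $\phi^{-1}\Aut_S(\phi(Q))\phi$. After replacing $Q$ by an $\calF$-isomorphic subgroup, we may therefore assume that $Q$ is fully automized and that $m(Q)\neq0$.

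It remains to show that $Q$ is receptive. Let $\phi\colon R\to Q$ be an $\calF$-isomorphism, set $N:=N_\phi$, and let $g$ be a lift of $s|_N$. The class $[\phi]\in\Rep(R,S)$ is fixed by $N$, so that $b_\phi\in A(R)^N$. Regard $U:=\Omega(f,g)$ as an element of $\Hom(N,S)$. By Lemma~\ref{lem left-free} and (\ref{eqn res}), the coefficient of $[\phi]$ in $U_R$ is
\begin{equation*}
  b_\phi(g_R)\equiv b_\phi(s|_R)=m(Q)\neq0\,.
\end{equation*}
By (\ref{eqn res idem}), applied to the coalgebra $S$, some $[\psi]\in\Rep(N,S)$ with $[\psi|_R]=[\phi]$ has a non-zero coefficient in $U_N$. This means that $\langle f_\psi,g_N\rangle\neq0$, so that $\psi^*s=s|_N$. Hence $\psi$ lies in $\calF$, and an $S$-conjugate of $\psi$ extends $\phi$.
\end{proof}


\section{The Frobenius coalgebra of a saturated fusion system}\label{sec fusion}

Throughout this section $\calF$ is a saturated fusion system on $S$.

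\begin{remark}\label{rem omega}
We recall the characteristic idempotent $\omega=\omega_\calF\in\ZZ_{(p)}B^{\trl}(S,S)$ of \cite{Ra1}. By \cite[Theorem~B]{Re}, see also \cite[Section~7]{BD}, it has $|S|/|\Hom_\calF(Q,S)|$ fixed points under the graph of any morphism $Q\to S$ of $\calF$, and none under any other subgroup of $S\times S$.

For $x\in\Rep(Q,\calF)$, represented by $\phi$, set $c(x):=|S|/|\Hom_\calF(\phi(Q),S)|$. Then $\omega$ acts on $\calO\Rep(Q,S)$ by
\begin{equation}\label{eqn omega}
  [\phi]\mapsto\sum_{[\psi]\in x}\frac{c(x)}{|C_S(\psi(Q))|}\,[\psi]\,,
\end{equation}
and these coefficients add up to $1$. Let $X_\calF$ be the image of $\omega$, with the morphisms $\sigma\colon S\to X_\calF$ and $\theta\colon X_\calF\to S$ satisfying $\sigma\theta=\id$ and $\theta\sigma=\omega$. By (\ref{eqn omega}), $\sigma$ identifies $\overline{X_\calF}(Q)$ with the quotient $\calO\Rep(Q,\calF)$ of $\calO\Rep(Q,S)$, and $\theta(x)$ is the sum in (\ref{eqn omega}).
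\end{remark}

Let $\delta_S$, $\eps_S$ and $\beta_S$ be given by the diagonal, the trivial homomorphism and the regular biset of $S$. For $\beta_S$, the basis $\Rep(Q,S)$ is orthogonal and $\langle[\phi],[\phi]\rangle=|C_S(\phi(Q))|$.

\begin{proposition}\label{prop XF}
With $\delta:=(\sigma\otimes\sigma)\delta_S\theta$, $\eps:=\eps_S\theta$ and $\beta:=\beta_S(\theta\otimes\theta)$, the object $X_\calF$ is a reduced Frobenius coalgebra with $\Pt_{X_\calF}=\Rep(-,\calF)$.
\end{proposition}

\begin{proof}
By (\ref{eqn omega}), the basis $\Rep(Q,\calF)$ consists of pairwise orthogonal grouplike elements, with $\langle x,x\rangle=c(x)$. The coalgebra axioms and (\ref{eqn frob}) follow from Lemma~\ref{lem marks}(d). Comparing marks gives $t\sigma=[S/1]$, so that $t\not\equiv0$. All marks of the elements $\sigma\phi$ are grouplike, which identifies the functor of points.
\end{proof}

\begin{proposition}\label{prop maps}
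Let $X$ be any coalgebra. Passing to points is a bijection from the coalgebra morphisms $X\to X_\calF$ to the natural transformations $\nu\colon\Pt_X\to\Rep(-,\calF)$. If $\nu$ is an isomorphism, then the corresponding morphism is split surjective, and it is an isomorphism if and only if $X$ is reduced.
\end{proposition}

\begin{proof}
A coalgebra morphism inducing $\nu$ has to act on $\Xbar(R)$ by
\begin{equation*}
  \pi(y):=\sum_{x\in\Pt_X(R)}e_x(y)\,\nu(x)\,,
\end{equation*}
since it preserves components and counits. So there is at most one.

We claim that for every $g\in X(Q)$ there exists $g'\in X_\calF(Q)$ with $g'_\phi=\pi(g_\phi)$ for all homomorphisms $\phi\colon R\to Q$. If $g$ is $x$-pure and $\gamma\colon Q\to S$ represents $\nu(x)$, take $g':=\eps g\cdot\sigma\gamma$. If $g'$ exists for some $g\in X(T)$, then $\ind_T^Qg'$ serves for $\ind_T^Qg$, by (\ref{eqn mackey}). Now Corollary~\ref{cor lifts} proves the claim.

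By Lemma~\ref{lem marks}(c), $g'$ is unique. So $g\mapsto g'$ is linear and commutes with all $\phi^*$ and $\ind_T^Q$, and it defines a morphism $X\to X_\calF$ inducing the maps $\pi$. These are coalgebra maps. If $\nu$ is an isomorphism they are surjective, and they are bijective exactly when all components have rank $1$. Lemma~\ref{lem marks}(d) gives the remaining assertions.
\end{proof}

\begin{theorem}\label{thm equivalence}
The assignment $\calF\mapsto X_\calF$ is an equivalence from saturated fusion systems to reduced Frobenius coalgebras. Every Frobenius coalgebra $X$ with fusion system $\calF$ has a split surjective coalgebra morphism $X\to X_\calF$, through which every morphism to a reduced Frobenius coalgebra factors uniquely.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop XF} and \ref{prop maps} and by \ref{noth groups}, the assignment is a fully faithful functor. Given $X$, apply Proposition~\ref{prop maps} to the isomorphism $\Pt_X\cong\Rep(-,\calF)$ of Theorem~\ref{thm saturated}. The resulting morphism is split surjective, and it is an isomorphism if $X$ is reduced. So the functor is essentially surjective. The universal property is again Proposition~\ref{prop maps}.
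\end{proof}

Recall that $Q\le S$ is {\em $\calF$-centric} if $C_S(R)\le R$ for all subgroups $R$ which are $\calF$-isomorphic to $Q$.

\begin{proposition}\label{prop rigid}
Let $X$ be a non-reduced Frobenius coalgebra with fusion system $\calF$. Then there exists $Q\le S$ such that $Q$ is not $\calF$-centric and $\Aut_\calF(Q)$ is not a $p$-group.
\end{proposition}

\begin{proof}
We keep $s$, its lift $f$, and the notation (\ref{eqn b}). If $m(\phi)\neq0$, then $b_\phi$ acts invertibly on the component of $\phi^*s$. By (\ref{eqn tau}),
\begin{equation}\label{eqn b tau}
  |C_S(\phi(Q))|\; b_\phi\cdot z=\tau(f_\phi\otimes z)\,.
\end{equation}
Suppose that $\Xbar(Q)_{s|_Q}$ has rank $1$ for all $Q\le S$. Then every $f_\phi$ is grouplike, and the right side of (\ref{eqn b tau}) is a multiple of $f_\phi$. By (\ref{eqn mass}), all components have rank $1$, contrary to the hypothesis.

So we can choose $Q\le S$ of maximal order such that $C:=\Xbar(Q)_{s|_Q}$ has rank greater than $1$. As in the proof of Theorem~\ref{thm saturated}, we may assume that $Q$ is fully automized and that $m(Q)\neq0$. Let $b$ be the element (\ref{eqn b}) for the inclusion of $Q$, and set $T:=\Out_S(Q)$ and $C_0:=\ker(\eps|_C)$. Then $C=\calO f_Q\oplus C_0$ as an $\calO T$-module. By Lemmas~\ref{lem pure} and \ref{lem left-free}, applied to two $s|_Q$-pure elements, the form $(y,z):=\langle y,z\rangle/|Z(Q)|$ on $C$ has values in $\calO$, and
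\begin{equation}\label{eqn out sum}
  \sum_{\gamma\in\Out_\calF(Q)}(\gamma^*y,z)\equiv0\qquad\text{for all $y,z\in C$, if $Q<S$.}
\end{equation}

The marks of $\delta f-f\cdot f$ vanish at all proper overgroups of $Q$, and its mark at $Q$ lies in $C_0\otimes C_0$. By Lemma~\ref{lem marks}(c), this mark is $\Tr_Q^{N_S(Q)}(w)=[C_S(Q):Z(Q)]\,\Tr_1^T(w)$ for some $w=\sum w'\otimes w''\in C_0\otimes C_0$. Define $u\colon C\to C_0$ by $u(z):=\sum w'\,(w'',z)$. Then (\ref{eqn tau}) and (\ref{eqn b tau}) give
\begin{equation*}
  b\cdot z=b(z)f_Q+\Tr_1^T(u)(z)\qquad\text{for all $z\in C$.}
\end{equation*}
Since $b$ is $T$-fixed, it follows that
\begin{equation}\label{eqn higman}
  \Tr_1^T(u\circ b^{-1})=\Tr_1^T(u)\circ b^{-1}\quad\text{is the identity on $C_0$.}
\end{equation}
By Higman's criterion, $C_0$ is a free $\calO T$-module.

Suppose that $C_S(Q)\le Q$, so that $b=(f_Q,-)$. Let $J\neq0$ be the radical of the local algebra dual to $k\otimes C$. As a $kT$-module, $J$ is dual to $k\otimes C_0$, hence free. Choose a $T$-fixed element $0\neq a\in J$ with $aJ=0$. If $Q=S$, then $a(f_Q)=a(s)=0$. If $Q<S$, then $T\neq1$ and $a$ is a $T$-trace, so again $a(f_Q)=0$. Since $a$ spans an ideal, $a\cdot f_Q=0$ in $k\otimes C$. Hence $ab=(a\cdot f_Q,-)=0$, which is impossible because $b$ is invertible. Thus $Q$ is not $\calF$-centric, and in particular $Q<S$.

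Suppose finally that $\Aut_\calF(Q)$ is a $p$-group, so that $T=\Out_\calF(Q)$. By (\ref{eqn out sum}), the map $u$ sends $\Tr_1^T(C)$ into $\pp C_0$, and so does $\Tr_1^T(u)$. Now (\ref{eqn higman}) implies that $\Tr_1^T(C_0)\subseteq\pp C_0$. This is false for a non-zero free module.
\end{proof}


\section{Frobenius coalgebras which are suspension spectra}\label{sec spaces}

In this section $\calO=\ZZ_p$, and spectra and smash products are $p$-completed.

\begin{remark}\label{rem segal}
(a) By the Segal conjecture \cite{Ca}, in the form of \cite{LMM}, one has $[\Sus BQ,\Sus BG]\cong\ZZ_pB^{\trl}(G,Q)$ for every $p$-group $Q$ and every finite group $G$. Homomorphisms go to the induced maps and $\tr$ goes to the transfer. This identifies $\calB$, as a symmetric monoidal category, with the homotopy category of retracts of finite wedges of spectra $\Sus BP$. The object $X_\calF$ is the classifying spectrum of $\calF$, with a disjoint base point.

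\smallskip
(b) There is a natural Tate diagonal $E\to(E^{\wedge p})^{tC_p}$ for spectra $E$. For a suspension spectrum it factors through the map to $(E^{\wedge p})^{hC_p}$ given by the diagonal of the space, cf.~\cite[Definition~III.1.4 and Lemma~IV.3.1]{NS}. For bounded below spectra the Tate construction is $p$-complete and unaffected by $p$-completion, cf.~\cite[Lemma~I.2.9]{NS}.
\end{remark}

The following lemma is a version for marks of the fact that suspension spectra have trivial Frobenius, which also underlies \cite{Yu}.

\begin{lemma}\label{lem spaces}
Let $Y$ be a connected space such that $X:=\Sus Y$ belongs to $\calB$. Then the diagonal of $Y$ makes $X$ a split and reduced coalgebra.
\end{lemma}

\begin{proof}
Let $f\in X(Q)$ and $a\in A(Q)$, and let $\delta^{(p)}\colon X\to X^{\wedge p}$ be the iterated diagonal. The diagonals of $Y$ and of $BQ$ lift the two maps $\delta^{(p)}f$ and $f\cdots f$ to $(X^{\wedge p})^{hC_p}$. By Remark~\ref{rem segal}(b), the lifts agree in $(X^{\wedge p})^{tC_p}$. So the difference of the two maps factors through the transfer $(X^{\wedge p})_{hC_p}\to X^{\wedge p}$.

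We claim that $a^{\otimes p}(h_Q)\equiv0$ for every $h\in(X^{\wedge p})(Q)$ which factors through this transfer. The claim does not involve $\delta$ and passes to retracts. So we may assume that $X=\Sus W$, where $W$ is a finite disjoint union of spaces $BP$. The transfer is then that of the $p$-fold covering $W^p\to(W^p)_{hC_p}$, and both spaces are again finite disjoint unions of classifying spaces of $p$-groups. By (\ref{eqn mackey}), its effect on marks has image in $\Tr_1^{C_p}(\Xbar(Q)^{\otimes p})$. As $a^{\otimes p}$ is $C_p$-invariant, the claim follows.

We conclude that $a^p(f_Q)\equiv a(f_Q)^p\equiv a(f_Q)$ for all $f$. So $a^p=a$ holds identically in $\FF_p\otimes A(Q)$, and this algebra is a product of copies of $\FF_p$.
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm spaces intro}.}\quad
Part (a) follows from Lemma~\ref{lem spaces}, Proposition~\ref{prop XF} and Theorem~\ref{thm equivalence}.

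For (b), let $S$ be a Sylow $p$-subgroup of $G$. By the transfer, $X:=\Sus BG$ is a retract of $\Sus BS$. By Remark~\ref{rem segal}(a), $\Xbar(Q)=\ZZ_p\Rep(Q,G)$, and the basis elements are grouplike. So $X$ is reduced, and $\Pt_X=\Rep(-,G)\cong\Rep(-,\calF_S(G))$. Proposition~\ref{prop maps} gives an isomorphism of coalgebras $X\cong X_{\calF_S(G)}$. An equivalence which commutes with the diagonals also preserves the counits, since counits are unique. By Theorem~\ref{thm equivalence}, it yields an isomorphism between the fusion systems of $G$ and $H$. By Oliver's theorem \cite{O1,O2}, this implies $BG^\wedge_p\simeq BH^\wedge_p$. The converse holds because $BG\to BG^\wedge_p$ is a mod $p$ homology equivalence.
\end{proof}


\section{Proof of Lemma~\ref{lem pure}}\label{sec proof}

In this section we use only the results which precede Lemma~\ref{lem pure}. We argue by induction on $|Q|$, for all coalgebras at once. Note that $X\otimes X$ is again a split coalgebra, with $\Pt_{X\otimes X}=\Pt_X\times\Pt_X$.

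Let $\calC$ be a non-empty set of subgroups of $Q$ which is closed under conjugation and overgroups. For a coalgebra $Z$ with a point $z\in\Pt_Z(Q)$, set
\begin{equation*}
  Z_\calC:=\{h\in Z(Q)\mid h_T\in\overline{Z}(T)_{z|_T}\ \text{for all}\ T\in\calC\}\,.
\end{equation*}
We use this for $X$ with the point $x$, and for $X\otimes X$ with the point $(x,x)$.

\begin{lemma}\label{lem lower}
Let $R$ be maximal among the subgroups of $Q$ outside $\calC$, and set $N:=N_Q(R)$. If $h\in Z_\calC$ and $h_Q=0$, then $h_R\in\overline{Z}(R)_{z|_R}+\Tr_R^N\overline{Z}(R)$.
\end{lemma}

\begin{proof}
Suppose that $T\in\calC$ has maximal order with $h_T\neq0$. Then $T<Q$, and $h_T=\Tr_T^{N_Q(T)}(w)$ for some $w$, by Lemma~\ref{lem marks}(c). Since $N_Q(T)$ fixes $z|_T$, we may take $w$ in the component of $z|_T$. By the induction hypothesis, $w=g_T$ for a $z|_T$-pure element $g\in Z(T)$. By (\ref{eqn mackey}), the element $\ind_T^Qg$ is $z$-pure, its mark at $T$ is $h_T$, and its marks vanish at all subgroups which are not subconjugate to $T$.

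We subtract this element from $h$ and repeat. In the end $h=h'+h''$, where $h'$ is $z$-pure and the marks of $h''$ vanish on $\calC$. Now apply Lemma~\ref{lem marks}(c) to $h''$.
\end{proof}

\begin{proof}{\bf of Lemma~\ref{lem pure}.}\quad
We show by induction on $|\calC|$ that the map $X_\calC\to\Xbar(Q)_x$, $f\mapsto f_Q$, is surjective. This is clear for $\calC=\{Q\}$, and it is the assertion of the lemma when $\calC$ contains all subgroups. Assume that it holds for $\calC$, and let $R$ and $N$ be as in Lemma~\ref{lem lower}. Since $R<N$, we have $N\in\calC$.

Set $e:=e_{x|_R}\in A(R)^N$ and $D:=(1-e)\cdot\Xbar(R)$, and let $q\colon\Xbar(R)\to D$ be the projection. Consider the linear map
\begin{equation*}
  o\colon X_\calC\to D^N/\Tr_R^N(D)\,,\qquad f\mapsto q(f_R)\,.
\end{equation*}
It suffices to show that $o=0$. Indeed, for $f\in X_\calC$ there is then an element $g\in X(R)$ with $q(f_R)=\Tr_R^N(g_R)$. The element $f-\ind_R^Qg$ has the same marks as $f$ on $\calC$, and its marks at $R$ and at the conjugates of $R$ lie in the required components.

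By Lemma~\ref{lem lower}, $o(f)$ depends only on $f_Q$. Let $f\in X_\calC$. By the assumption on $\calC$ there exist $g_i,h_i\in X_\calC$ with
\begin{equation*}
  \delta f_Q=\sum_i (g_i)_Q\otimes(h_i)_Q\,.
\end{equation*}
Applying $\id\otimes\eps$, we obtain
\begin{equation}\label{eqn o1}
  o(f)=\sum_i\eps\bigl((h_i)_Q\bigr)\,o(g_i)\,.
\end{equation}
Next, $\delta f-\sum_ig_i\cdot h_i$ lies in $(X\otimes X)_\calC$, and its mark at $Q$ is zero. By Lemma~\ref{lem lower}, the $N$-equivariant map $q\otimes e$ sends its mark at $R$ into $\Tr_R^N(D)$. Since $(q\otimes e)\delta f_R=q(e\cdot f_R)=0$, this says that
\begin{equation}\label{eqn o2}
  0=\sum_i e\bigl((h_i)_R\bigr)\,o(g_i)\,.
\end{equation}
Finally, $(h_i)_N$ lies in the component of $x|_N$, because $N\in\calC$. So (\ref{eqn res idem}) gives
\begin{equation*}
  e\bigl((h_i)_R\bigr)\equiv\eps\bigl((h_i)_N\bigr)\equiv\eps\bigl((h_i)_Q\bigr)\,.
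\end{equation*}
Subtracting (\ref{eqn o2}) from (\ref{eqn o1}) now shows that $o(f)\in\pp\, o(X_\calC)$. By Nakayama's lemma, $o=0$.
\end{proof}


\section{Examples}\label{sec ex}

In this section $S=U\times V$, where $U$ and $V$ have order $p$. The first example shows that the condition on the transfer cannot be dropped. The second is a Frobenius coalgebra which is not reduced.

\begin{example}\label{ex wedge}
Let $r_U$, $r_V$ and $r_1$ be the projections of $S$ onto $U$, $V$ and $1$, and let $X$ be the image of the idempotent $r_U+r_V-r_1$. It corresponds to the space $BU\vee BV$. The module $\Xbar(Q)$ is spanned by the homomorphisms $Q\to S$ with image in $U$ or in $V$. So $\delta_S$, $\eps_S$ and $\beta_S$ restrict to $X$, and make it a reduced coalgebra with an invariant form. The inclusions of $U$ and $V$ are not restrictions of a common point, so the conclusion of Theorem~\ref{thm sylow} fails. Accordingly, the transfer restricts to $p[U/1]$ and $p[V/1]$.
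\end{example}

\begin{example}\label{ex nonreduced}
Let $p$ be odd, and let $\calF$ be generated by the automorphism $\iota$ of $S$ which inverts $U$ and centralizes $V$. Let $j\colon Y\to U$ be the image of the idempotent $\frac12(\id-\iota)$, and set $X:=X_\calF\oplus Y$. Let $v\in Y(U)\subseteq X(U)$ be given by $jv=\id-\iota$, and regard $\sigma$ as an element of $X(S)$. Define $\delta$ on the two summands of $X$ as
\begin{equation*}
  \bigl(\sigma\cdot\sigma+\ind_U^S(v\cdot v)\bigr)\circ\theta\qquad\text{and}\qquad
  \tfrac12\bigl(\sigma|_U\cdot v+v\cdot\sigma|_U\bigr)\circ j\,.
\end{equation*}
Extend the counit of $X_\calF$ by zero, and let $\beta$ be the orthogonal sum of the form of $X_\calF$ and $\frac14\beta_U(j\otimes j)$.

Each pair $\{\chi,\iota\chi\}$ of surjections $Q\to U$ contributes two basis elements $x:=\sigma_\chi$ and $y:=v_\chi$ to $\Xbar(Q)$. By (\ref{eqn mackey}) and (\ref{eqn omega}), they satisfy
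\begin{gather*}
  \delta x=x\otimes x+p\,y\otimes y\,,\qquad \delta y=x\otimes y+y\otimes x\,,\\
  \langle x,x\rangle=p^2/2\,,\qquad\langle y,y\rangle=p/2\,,\qquad\langle x,y\rangle=\langle y,x\rangle=0\,.
\end{gather*}
The other elements of $\Rep(Q,\calF)$ remain grouplike. Over a field containing $\calO$ and $\sqrt p$, they form, together with the elements $x\pm\sqrt p\,y$, an orthogonal basis of grouplike elements. Hence the coalgebra axioms and (\ref{eqn frob}) hold. Since $t\sigma=[S/1]$, the object $X$ is a Frobenius coalgebra. Its fusion system is $\calF$, but $A(U)$ has the direct factor $\calO[\xi]/(\xi^2-p)$, so that $X$ is not reduced.

If $p$ is not a square in $\calO$, the component of $s|_U$ contains no grouplike element. In this case the Sylow subgroup of $X$ is not represented by any coalgebra morphism $S\to X$.
\end{example}


\end{document}
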